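# Optimal Thermal Switching at Every Rate: Thresholds and Maximal Gain over the Frozen Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** How fast must barriers fluctuate to beat their best frozen allocation, and how much can be gained? Deng *et al.* found the optimal relaxation rate of a reversible network when switching may be arbitrarily fast. We solve the design problem at every switching rate, on every finite reversible network. Their single-edge profiles stay exactly optimal above an explicit finite rate, but below it they can lose an arbitrarily large factor. Switching wins precisely above a critical rate. We decide when this rate is finite, bound it sharply by the spectrum of the frozen optimum, and compute it for all three-state paths. We also determine the largest gain over all networks, which grows as $e^{x-1}/x$ with the budget $x$, and bound the correlations for every initial visible state.

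## I. Introduction

Transition-state barriers set the pace of relaxation without changing its end point [1]. Fluctuating barriers can shorten escape times [2], and the ultimate relaxation rate has been studied as a function of their correlation time [3]. Externally timed barrier changes can beat static landscapes at a fixed final time [4]. For static networks with a linear cost, the fastest reversible dynamics solves a semidefinite program [5].

Deng *et al.* [6] recently compared two uses of a barrier-lowering budget. It can be frozen in one profile, or moved among the edges by a thermal auxiliary variable. They determined the supremum of the relaxation rate over all switching rates, which is approached by ever faster switching among single-edge profiles. Their general comparison with the frozen optimum is a weak inequality. Strict gains were obtained in examples, and an exact threshold for one symmetric three-state device. A real auxiliary, however, has finite mobility. What is the best design at a given rate? On which networks, from which rate on, and by how much does switching win?

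We answer these questions within the model of Ref. [6]. The starting point is the classical fact that dynamics with Poisson-refreshed coefficients is governed by an average of static resolvents [7,8]. We show that such refreshing is optimal and then optimize the average. The curvature of the resolvent in the barrier heights determines both the best profiles and an upper bound on the threshold. On trees, a scalar inequality supplies the lower bound. All results are analytic.

## II. Model and main results

The visible system is a connected network with $n\ge3$ states, $E$ edges, equilibrium weights $\pi_i>0$, and bare conductances $w_e^0>0$. Energies are in units of $k_BT$. A profile $\delta$ has entries $\delta_e\ge0$ with $\sum_e\delta_e=x>0$. It gives edge $e=\{i,j\}$ the conductance $w_e=w_e^0e^{\delta_e}$ and the rate $R_{ji}=w_e/\pi_i$. Spending less than $x$ never helps, because gaps increase with conductances.

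Let $\mathcal V$ be the space of functions with zero mean, with inner product $\langle f|h\rangle=\sum_i\pi_if_ih_i$. Define $b_e\in\mathcal V$ by $\langle b_e|f\rangle=f_i-f_j$. The relaxation rates of a profile are the eigenvalues of

$$
H(\delta)=\sum_e w_e^0e^{\delta_e}\,|b_e\rangle\langle b_e| . \tag{1}
$$

The frozen optimum is $g_{\rm st}=\max_\delta\lambda_{\min}[H(\delta)]$. Fix any maximizer $\delta^*$, and let $g_{\rm st}=\lambda_1\le\dots\le\lambda_{n-1}$ be the eigenvalues of $H_*=H(\delta^*)$. The *slow eigenspace* of an operator belongs to its least eigenvalue. A *density* is a positive semidefinite operator on $\mathcal V$ with unit trace.

A device has finitely many configurations $c$, with weights $q_c$ and profiles $\delta^{(c)}$. In visible state $i$, the configuration jumps with an irreducible generator $G^{(i)}$ that is reversible with respect to $q$. The joint equilibrium is $\pi_iq_c$.

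Write $H_0$ for the bare operator and put $K=e^x-1$. Spending the whole budget on edge $e$ gives $H_e=H_0+Kw_e^0|b_e\rangle\langle b_e|$. The main result of Ref. [6] is that the supremum of the joint gap over all devices is

$$
g_{\rm aut}^{\sup}=\max_\alpha\lambda_{\min}\Big(\sum_e\alpha_eH_e\Big)\ge g_{\rm st}, \tag{2}
$$

where $\alpha$ runs over probability vectors.

We say that a device has *speed at most* $\Gamma$ if no eigenvalue of any $-G^{(i)}$ exceeds $\Gamma$. The *heat bath* redraws $c$ from $q$ at rate $\Gamma$. All discrete examples of Ref. [6] are heat baths, with the same normalization of $\Gamma$. Let $g_{\rm opt}(\Gamma)$ be the supremum of the joint gap over devices of speed at most $\Gamma$, including frozen ones.

**Optimal design.** For $s\ge0$ define

$$
\tau(s)=\min_{\{q_c,\delta^{(c)}\}}\Big\|\sum_cq_c\,[H(\delta^{(c)})+s]^{-1}\Big\|
=\max_Z\min_\delta\operatorname{tr}Z[H(\delta)+s]^{-1}, \tag{3}
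$$

where $Z$ runs over densities. Our first result is that $g_{\rm opt}(\Gamma)=g_{\rm st}$ for $\Gamma\le g_{\rm st}$, and otherwise

$$
g_{\rm opt}(\Gamma)=\max\{\lambda\in[0,\Gamma]:\ \Gamma\,\tau(\Gamma-\lambda)\le1\}. \tag{4}
$$

A heat bath with at most $n(n-1)/2$ configurations attains this value.

Let $\Lambda=\max_e\|H_e\|$. For $\Gamma\ge2\Lambda$, single-edge profiles are exactly optimal. In this range $g_{\rm opt}(\Gamma)$ is the largest $\lambda\in[0,\Lambda]$ for which some probability vector $\alpha$ satisfies

$$
H_0-\lambda+\frac{(H_0-\lambda)^2}{\Gamma}
+\sum_e\frac{\alpha_eKw_e^0\,|b_e\rangle\langle b_e|}{1+Kw_e^0\langle b_e|(H_0+\Gamma-\lambda)^{-1}|b_e\rangle}\succeq0. \tag{5}
$$

For each $\lambda$ this is a semidefinite feasibility problem. It reduces to Eq. (2) as $\Gamma\to\infty$.

**Threshold.** Our second result is that $g_{\rm opt}(\Gamma)>g_{\rm st}$ holds exactly for $\Gamma>\Gamma_c$, with $\Gamma_c\in[g_{\rm st},\infty]$ bounded as follows. If $\delta^*$ lowers at least two edges, then

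$$
\Gamma_c\le\lambda_1+\lambda_{n-1}. \tag{6a}
$$

If it lowers at least $k$ edges, $2\le k\le n-1$, and $\lambda_1$ is simple, then

$$
\Gamma_c\le\lambda_1+\lambda_{n+1-k}. \tag{6b}
$$

On every tree,

$$
\Gamma_c\ge\lambda_1+\lambda_2\max\Big\{\frac1{n-2},\ e^{-\max_e\delta_e^*}\Big\}. \tag{7}
$$

Finally, $\Gamma_c=\infty$ if and only if there are an edge $e_0$ and a density $Z$ on the slow eigenspace of $H_{e_0}$ such that

$$
w_{e_0}^0\langle b_{e_0}|Z|b_{e_0}\rangle\ge w_e^0\langle b_e|Z|b_e\rangle\quad\text{for all }e. \tag{8}
$$

Thus the inequality in Eq. (2) is strict unless one edge remains the dominant bottleneck after receiving the entire budget.

**Maximal gain.** Our third result is that every network with at most $E$ edges obeys

$$
\frac{g_{\rm aut}^{\sup}}{g_{\rm st}}\le\sigma_E(x)\equiv\max_{1\le k\le E}\Big(1+\frac{e^x-1}{k}\Big)e^{-x/k}, \tag{9}
$$

where $k$ is an integer. A star attains equality for every $x$ and $E\ge2$. Trees also obey the budget-independent bound

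$$
g_{\rm opt}(\Gamma)\le\max\{g_{\rm st},\,(1-1/E)\,\Gamma\}, \tag{10}
$$

which is sharp for every $E$ and every ratio $\Gamma/g_{\rm st}$.

**Correlations.** Let $r_0$ be the largest bare escape rate. Put $C(x)=m-1-\ln m$, where $\ln m=xe^x/K-1$. For every heat bath and every product preparation $p(0)\otimes q$, the mutual information between state and configuration satisfies

$$
I(t)\le\frac{r_0\,C(x)}{\Gamma}\qquad\text{for all }t\ge0. \tag{11}
$$

Reference [6] proves $O(\Gamma^{-2})$ for a fixed device and a fixed preparation of full support. Equation (11) is uniform in both, and the power $\Gamma^{-1}$ cannot be improved in this generality.

## III. Reversible joint dynamics

Write $H^{(c)}=H(\delta^{(c)})$, extended by zero on constants. A joint function $F_c(i)$ has the Dirichlet form

$$
\mathcal E(F)=\sum_cq_c\langle F_c|H^{(c)}|F_c\rangle+\sum_i\pi_i\,\mathcal E_i[F_\cdot(i)], \tag{12}
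$$

where $\mathcal E_i$ is the form of $G^{(i)}$. The speed limit says that $\mathcal E_i\le\Gamma\operatorname{Var}_q$, and the heat bath gives equality. Replacing all $G^{(i)}$ by the heat bath therefore cannot decrease the gap. In particular, state-dependent switching brings no benefit.

For the heat bath, functions of $c$ alone form an invariant subspace, and its nonconstant modes decay at rate $\Gamma$. The orthogonal complement consists of functions with every $F_c\in\mathcal V$. Take $0\le\lambda\le\Gamma$, and put $s=\Gamma-\lambda$ and $\bar F=\sum_cq_cF_c$. On the complement,

$$
\mathcal E(F)-\lambda\|F\|^2=\sum_cq_c\langle F_c|H^{(c)}+s|F_c\rangle-\Gamma\|\bar F\|^2 .
$$

Let $A=\sum_cq_c(H^{(c)}+s)^{-1}$. At fixed $\bar F$, the sum is minimized by $F_c=(H^{(c)}+s)^{-1}A^{-1}\bar F$, with value $\langle\bar F|A^{-1}|\bar F\rangle$. Hence

$$
\text{joint gap}\ge\lambda\quad\Longleftrightarrow\quad\Gamma\,\|A\|\le1. \tag{13}
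$$

This is the spectral form of the renewal equation of Ref. [7].

A device with several configurations has gap at most $\Gamma$, and a device with one has gap at most $g_{\rm st}$. This settles $\Gamma\le g_{\rm st}$. For larger $\Gamma$, minimizing $\|A\|$ in Eq. (13) gives Eq. (4). Appendix A proves the dual form of Eq. (3) and the bound on the number of configurations.

One could instead limit all auxiliary escape rates by $\kappa$. Such devices have speed at most $2\kappa$, and they include the heat bath with $\Gamma=\kappa$. The threshold in $\kappa$ thus lies between $\Gamma_c/2$ and $\Gamma_c$.

## IV. Optimal allocation and its physical origin

Fix $s>0$ and write $X(\delta)=[H(\delta)+s]^{-1}$. Factor $H=D^{\mathsf T}D$, where $(Df)_e=\sqrt{w_e}\,\langle b_e|f\rangle$. Along a line $\delta+tv$, put $\hat v=\operatorname{diag}(v_e)$. Then $H'=D^{\mathsf T}\hat vD$ and $H''=D^{\mathsf T}\hat v^2D$. Substituting into $X''=2XH'XH'X-XH''X$ gives

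$$
X''=XD^{\mathsf T}\hat v\,(2N-1)\,\hat vDX,\qquad N=DD^{\mathsf T}(DD^{\mathsf T}+s)^{-1}. \tag{14}
$$

The nonzero eigenvalues of $N$ are $\mu/(\mu+s)$, with $\mu$ an eigenvalue of $H(\delta)$.

The two terms of $2N-1$ compete. The negative term is the gain from exponential activation identified in Ref. [6]. The positive term is a loss: while a configuration lasts, the populations adjust to it and deplete the flow through its lowered edges. A visible mode of rate $\mu$ favors fluctuations when $\mu<s$ and opposes them when $\mu>s$.

For $s\ge\Lambda$, no mode of any profile opposes fluctuations. The resolvent is then operator concave in $\delta$, so extreme profiles are optimal. Appendix A derives Eq. (5) from this fact. It also shows that, for every $\Gamma>0$,

$$
\frac{\Gamma}{\Gamma+\Lambda}\,g_{\rm aut}^{\sup}\le g_{\rm opt}(\Gamma)\le g_{\rm aut}^{\sup}. \tag{15}
$$

This bound needs neither large $\Gamma$ nor a simple gap.

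## V. Switching threshold

Put $\Gamma=g_{\rm st}+s$ with $s>0$. The function $\tau$ is continuous and strictly decreasing (Appendix A). By Eq. (4), switching therefore wins exactly when $\tau(s)<1/\Gamma$. The winning speeds form an open set. Raising the speed limit excludes no device, so this set is an interval $(\Gamma_c,\infty)$, possibly empty.

By the dual form of Eq. (3), switching fails exactly when some density $Z$ satisfies

$$
\Psi(\delta)\equiv\operatorname{tr}ZX(\delta)\ge\frac1{g_{\rm st}+s}\qquad\text{for all profiles }\delta. \tag{16}
$$

We have $X(\delta^*)\preceq1/(g_{\rm st}+s)$, with equality only on the slow eigenspace of $H_*$. So $Z$ must be supported there, and $\delta^*$ must minimize $\Psi$.

If $\lambda_1$ is simple, with normalized mode $\phi$, then $Z=|\phi\rangle\langle\phi|$ is forced. The threshold is then exactly

$$
\Gamma_c=g_{\rm st}+\inf\Big\{s>0:\ \min_\delta\langle\phi|[H(\delta)+s]^{-1}|\phi\rangle<\frac1{g_{\rm st}+s}\Big\}. \tag{17}
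$$

The matrix element is the Laplace transform of the equilibrium autocorrelation of $\phi$ under the frozen profile $\delta$. Switching wins when some other profile erases the slow mode faster over times of order $1/s$.

Two configurations then suffice at every $\Gamma>\Gamma_c$. Indeed, for a minimizing $\delta$, the top eigenvalue of $(1-\eta)X(\delta^*)+\eta X(\delta)$ has negative derivative at $\eta=0$.

Equations (6a) and (6b) follow because negative curvature in Eq. (14) prevents $\delta^*$ from minimizing $\Psi$. Equation (7) follows by constructing a density that satisfies Eq. (16). Appendix B gives these proofs and that of Eq. (8).

Consider a tree with a simple gap whose frozen optimum lowers every edge. The bounds combine to

$$
\lambda_1+\lambda_2e^{-\max_e\delta_e^*}\le\Gamma_c\le\lambda_1+\lambda_2 .
$$

When each lowering is small, the threshold is the sum of the two slowest frozen rates, to relative accuracy $\max_e\delta_e^*$.

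## VI. Maximal gain and auxiliary departure

To prove Eq. (9), take a maximizer $\alpha$ of Eq. (2) and define

$$
\delta_e=\max\Big\{0,\ \ln\frac{1+K\alpha_e}{\sigma_E}\Big\}.
$$

If $k\ge1$ of these numbers are positive, concavity of the logarithm gives

$$
\sum_e\delta_e\le k\ln\frac{1+K/k}{\sigma_E}\le x.
$$

So $\delta$ respects the budget. Each of its conductances is at least $1/\sigma_E$ times the averaged conductance $w_e^0(1+K\alpha_e)$. Hence $g_{\rm st}\ge g_{\rm aut}^{\sup}/\sigma_E$. Equality is established in Sec. VII, and Eq. (10) in Appendix B.

Letting $1/k$ vary continuously bounds $\sigma_E$ by Specht's ratio $(K/x)e^{x/K-1}$, the optimal constant in the reverse arithmetic–geometric mean inequality [9]. Choosing $k$ near $x$ shows that the largest gain over all networks is asymptotic to $e^{x-1}/x$. The Curie–Weiss chain of Ref. [6] gains $2.19\times10^6$ at $x=18.8$. No network can gain more than about $2.9\times10^6$ at that budget.

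Equation (11) is derived in Appendix C. Its constant $C(x)$ is the capacity of a Poisson channel with intensity confined to $[1,e^x]$ [10,11]. Visible jumps create information at a rate of at most $r_0C(x)$, and the heat bath removes it at a relative rate of at least $\Gamma$. With Eq. (15), this shows that the optimal devices approach the full gain while correlations vanish uniformly over all initial visible states.

Small correlations are also possible at any fixed $\Gamma>\Gamma_c$, at the price of a small gain. Give a winning mixture total weight $\eta$ and the frozen optimum weight $1-\eta$. At $\lambda=g_{\rm st}$, the condition in Eq. (13) remains strict for every $\eta>0$. Meanwhile $I(t)$ is at most the Shannon entropy of the weights, which vanishes with $\eta$.

## VII. Analytic witnesses

The calculations for this section are in Appendix D.

**Three-state paths.** Allow arbitrary weights and bare conductances. Let $p_1\ge p_2$ be the fractions of the Dirichlet form $\langle\phi|H_*|\phi\rangle$ carried by the two edges. Then

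$$
\Gamma_c=\lambda_1+\lambda_2\,\frac{p_1e^x-p_2}{p_2e^x-p_1}\qquad\text{if }p_2e^x>p_1, \tag{18}
$$

and $\Gamma_c=\infty$ otherwise.

Let $r_1,r_2$ be the sums of the forward and backward bare rates on the two edges. For $x>|\ln(r_1/r_2)|$, both edges are lowered and $p_1=p_2$. In that case

$$
\Gamma_c=\lambda_1+\lambda_2=2\sqrt{r_1r_2}\;e^{x/2},
$$

so Eqs. (6a), (6b), and (7) are all equalities. The symmetric path has $\lambda_2=3\lambda_1$. This explains the value $4g_{\rm st}$ found in Ref. [6] for one device, and shows that no other device has a lower threshold.

**Triangle.** Closing the symmetric path into a uniform triangle gives $\Gamma_c=g_{\rm st}$ for every $x>0$. This is the lowest possible value, which Eq. (7) rules out on all trees.

**Stars.** Take $E\ge2$ leaves of weight $\varepsilon<1/E$, joined to a center by equal bare conductances. The frozen optimum splits the budget evenly. Equal mixing of single-edge profiles gives the gain $(1+K/E)e^{-x/E}$. A star with the maximizing number of leaves therefore attains Eq. (9).

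Now fix $\Gamma/g_{\rm st}$ and let $x\to\infty$. Compare single-edge profiles with *complementary* ones, each of which skips one edge and shares the budget equally among the others. Their joint gaps obey

$$
\begin{aligned}
\text{complementary, equal weights:}&\quad \text{gap}\ge\Gamma\Big[1-\frac1{E(1-\varepsilon)}-o(1)\Big],\\
\text{single-edge, any weights:}&\quad \text{gap}\le\Gamma\Big[\frac1E+o(1)\Big].
\end{aligned} \tag{19}
$$

As $\varepsilon\to0$, the first line shows that Eq. (10) is sharp, as is the term $1/(n-2)$ in Eq. (7). It also exceeds the second line by a factor approaching $E-1$. The design that is optimal for fast switching can thus be arbitrarily far from optimal at finite speed.

## VIII. Conclusions

The best relaxation rate attainable by thermal switching is determined, at every speed, by the smallest averaged resolvent. Single-edge profiles are optimal above an explicit speed, while slower switching can favor profiles that lower almost every edge. Whenever the frozen optimum divides its budget, switching beats it once the auxiliary is faster than the sum of the slowest and fastest frozen rates. The gain is at most $\sigma_E(x)$, and stars attain this bound.

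Two limitations remain. Below $2\Lambda$, the minimization over profiles in Eq. (3) need not be convex, and we give no efficient algorithm for it. Our results also concern finite networks, so they do not cover the continuous landscapes examined numerically in Ref. [6].

## Appendix A: Optimal design

**Properties of $\tau$.** The averaged resolvents form the convex hull of the compact set $\{X(\delta)\}$. This hull is compact and lies in the space of symmetric operators on $\mathcal V$, of dimension $d=n(n-1)/2$. So the minimum in Eq. (3) exists. Since $\|A\|=\max_Z\operatorname{tr}ZA$, the minimax theorem for bilinear functions on compact convex sets gives the dual form.

A minimizer $A$ is not an interior point of the hull, since otherwise we could subtract a small multiple of the identity. It therefore lies in a supporting hyperplane. Carathéodory's theorem in that hyperplane represents it by at most $d$ profiles.

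Every resolvent decreases strictly with $s$, and $\|\partial_sX\|\le\lambda_{\min}(H_0)^{-2}$. Hence $\tau$ is continuous and strictly decreasing. Also $\tau(\Gamma)<1/\Gamma$, so the maximum in Eq. (4) exists.

**Single-edge profiles.** As in Ref. [6], the chord bound $e^{\delta_e}\le1+K\delta_e/x$ gives $H(\delta)\preceq\sum_e(\delta_e/x)H_e$. Thus $\|H(\delta)\|\le\Lambda$, and $g_{\rm opt}\le g_{\rm aut}^{\sup}\le\Lambda$.

Let $\Gamma\ge2\Lambda$ and $0\le\lambda\le\Lambda$, so that $s=\Gamma-\lambda\ge\Lambda$. Then $2N-1\preceq0$ for every profile, and Eq. (14) gives $X''\preceq0$ along every segment. Jensen's inequality yields

$$
X(\delta)\succeq\sum_e\frac{\delta_e}{x}\,(H_e+s)^{-1}.
$$

Replacing each profile by this mixture of single-edge profiles cannot increase $\|A\|$.

Put $T=H_0+s$. The Sherman–Morrison formula gives

$$
(H_e+s)^{-1}=T^{-1}-\gamma_eT^{-1}|b_e\rangle\langle b_e|T^{-1},\qquad
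\gamma_e=\frac{Kw_e^0}{1+Kw_e^0\langle b_e|T^{-1}|b_e\rangle}.
$$

Multiplying $A\preceq1/\Gamma$ by $T$ on both sides turns it into

$$
T^2/\Gamma-T+\sum_e\alpha_e\gamma_e|b_e\rangle\langle b_e|\succeq0.
$$

Since $T=H_0-\lambda+\Gamma$, this is Eq. (5).

**Rate of approach.** For $s>0$, the condition in Eq. (13) is equivalent to

$$
\sum_cq_cH^{(c)}(H^{(c)}+s)^{-1}\succeq\lambda/\Gamma.
$$

Use the optimal mixture of Eq. (2), with $\lambda=\Gamma g_{\rm aut}^{\sup}/(\Gamma+\Lambda)<\Gamma$. Since $H_e(H_e+s)^{-1}\succeq H_e/(\Lambda+\Gamma)$, the condition holds. This proves Eq. (15).

## Appendix B: Threshold bounds

Write $g=g_{\rm st}$, and evaluate $D$ and $N$ at $\delta^*$. For a density $Z=\sum_az_a|\phi_a\rangle\langle\phi_a|$ on the slow eigenspace of $H_*$, define

$$
p_e=\frac1g\sum_az_a(D\phi_a)_e^2,\qquad p=\max_ep_e .
$$

These fractions sum to one, so $p>0$.

**Upper bounds.** Suppose that switching fails at some $s>0$, and let $Z$ satisfy Eq. (16). Then $\delta^*$ minimizes $\Psi$, and $\partial_e\Psi(\delta^*)=-gp_e/(g+s)^2$. Moving budget out of a lowered edge cannot decrease $\Psi$. Hence $p_e=p$ on every lowered edge.

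Take $v\ne0$ supported on the lowered edges, with $\sum_ev_e=0$. Both $\pm v$ are feasible directions, so $\Psi''\ge0$ along $v$. With $y_a=\hat vD\phi_a$, Eq. (14) gives

$$
(g+s)^2\,\Psi''=\sum_az_a\,y_a^{\mathsf T}(2N-1)y_a,\qquad
\sum_az_a|y_a|^2=gp\,|v|^2>0. \tag{B1}
$$

If $s>\lambda_{n-1}$, then $2N-1$ is negative definite and $\Psi''<0$. This contradiction proves Eq. (6a).

If $\lambda_1$ is simple, there is a single vector $y=\hat vD\phi$. The map $v\mapsto y$ is injective, so these vectors fill a space of dimension at least $k-1$. Choose $y\ne0$ orthogonal to the eigenvectors of $DD^{\mathsf T}$ for its $k-2$ largest eigenvalues. All remaining eigenvalues are at most $\lambda_{n+1-k}$. For $s>\lambda_{n+1-k}$, Eq. (B1) again gives $\Psi''<0$, which proves Eq. (6b).

**A multiplier rule.** We use the standard optimality condition for a least eigenvalue; compare Ref. [5]. Let $B(\theta)$ be a smooth family of symmetric operators on a simplex, with $\lambda_{\min}[B(\theta)]$ maximal at $\theta^*$. Then there is a density $Z$ on the slow eigenspace of $B(\theta^*)$ such that $\operatorname{tr}Z\partial_eB$ is maximal over $e$ wherever $\theta_e^*>0$.

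Indeed, degenerate perturbation theory gives the one-sided derivative toward any $\theta$ as

$$
\min_Z\sum_e(\theta_e-\theta_e^*)\operatorname{tr}Z\partial_eB\le0.
$$

By the minimax theorem, one $Z$ makes the sum nonpositive for all $\theta$. This is the stated condition.

**Infinite threshold.** We have $\Gamma_c=\infty$ exactly when $g_{\rm aut}^{\sup}=g$. If Eq. (8) holds, then for every $\alpha$,

$$
\lambda_{\min}\Big(\sum_e\alpha_eH_e\Big)\le\sum_e\alpha_e\operatorname{tr}ZH_e\le\operatorname{tr}ZH_{e_0}=\lambda_{\min}(H_{e_0})\le g,
$$

so $\Gamma_c=\infty$. Conversely, if $\Gamma_c=\infty$, Eq. (6a) forces $\delta^*$ to lower a single edge $e_0$. That vertex of the simplex then maximizes Eq. (2). The multiplier rule for $B=\sum_e\alpha_eH_e$ gives Eq. (8).

**An inequality on trees.** Apply the multiplier rule to $H(\delta)$. It provides a density $Z$ with $p_e=p$ on all lowered edges. For any profile, put $\rho_e=e^{\delta_e-\delta_e^*}$, so that $\prod_e\rho_e=1$. We claim that

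$$
\operatorname{tr}Z[H(\delta)+\vartheta H_*]^{-1}=\frac1g\sum_e\frac{p_e}{\rho_e+\vartheta}\ge\frac1{g(1+\vartheta)} \tag{B2}
$$

for $\vartheta=1/(E-1)$ and for $\vartheta=e^{-\max_e\delta_e^*}$.

On a tree, $D$ is invertible and $H(\delta)+\vartheta H_*=D^{\mathsf T}\operatorname{diag}(\rho_e+\vartheta)D$. Also $(D^{\mathsf T})^{-1}\phi_a=D\phi_a/g$. This gives the equality in Eq. (B2).

If $p_e<p$, then $\delta_e^*=0$ and $\rho_e\ge1$. Therefore

$$
\sum_ep_e\Big[\frac1{\rho_e+\vartheta}-\frac1{1+\vartheta}\Big]\ge p\sum_e\Big[\frac1{\rho_e+\vartheta}-\frac1{1+\vartheta}\Big],
$$

and it remains to show that the last sum is nonnegative.

For $\vartheta=e^{-\max_e\delta_e^*}$, this is Jensen's inequality. The function $1/(e^t+\vartheta)$ is convex for $t\ge\ln\vartheta$, and the numbers $\ln\rho_e$ lie in that range and have mean zero.

For $\vartheta=1/(E-1)$, it is the familiar elementary inequality $\sum_eu_e\ge1$, where $u_e=1/[1+(E-1)\rho_e]$. If it failed, we would have

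$$
1-u_e>\sum_{f\ne e}u_f\ge(E-1)\prod_{f\ne e}u_f^{1/(E-1)}.
$$

Multiplying over $e$ would give $\prod_e[(1-u_e)/u_e]>(E-1)^E$, which contradicts $\prod_e\rho_e=1$.

**Lower bound on trees.** Put $s=\vartheta\lambda_2$. If $\lambda_2=g$, then $s\preceq\vartheta H_*$, and Eq. (B2) gives Eq. (16) directly. Otherwise $Z=|\phi\rangle\langle\phi|$ and

$$
H(\delta)+s\preceq H(\delta)+\vartheta H_*+\vartheta(\lambda_2-g)|\phi\rangle\langle\phi| .
$$

Invert this inequality, apply the Sherman–Morrison formula, and use Eq. (B2). The result is

$$
\Psi(\delta)\ge\frac1{g(1+\vartheta)+\vartheta(\lambda_2-g)}=\frac1{g+s}.
$$

In both cases switching fails at $\Gamma=\lambda_1+\vartheta\lambda_2$. Since $E=n-1$, this proves Eq. (7).

**Ceiling on trees.** Take $\vartheta=1/(E-1)$, $\lambda=\Gamma/(1+\vartheta)=(1-1/E)\Gamma$, and $s=\vartheta\lambda$. If $\lambda<g$, then $\Gamma<\Gamma_c$ by Eq. (7). If $\lambda\ge g$, then

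$$
H(\delta)+s\preceq(\lambda/g)[H(\delta)+\vartheta H_*],
$$

so Eq. (B2) gives $\tau(s)\ge1/\Gamma$. Strict monotonicity of $\tau$ and Eq. (4) then give $g_{\rm opt}\le\lambda$. This proves Eq. (10).

## Appendix C: Correlations

Let $P_{ic}(t)$ be the joint distribution and $p_i(t)$ its visible marginal. The heat bath preserves the auxiliary marginal $q$. With $a_{ic}=P_{ic}/(p_iq_c)$, we have $I=\sum_{i,c}P_{ic}\ln a_{ic}$. This is also the departure $\widetilde D$ of Ref. [6]. For $t>0$ all probabilities are positive, and $\dot I=\sum_{i,c}\dot P_{ic}\ln a_{ic}$.

Since $\sum_cq_ca_{ic}=1$, we have $\sum_cq_c\ln a_{ic}\le0$. The heat bath thus contributes

$$
\Gamma\sum_{i,c}p_iq_c(1-a_{ic})\ln a_{ic}\le-\Gamma I .
$$

Write the rate of a visible jump $i\to j$ as $R_{ji}^0h_c$, with $1\le h_c\le e^x$. This jump contributes $p_iR_{ji}^0$ times

$$
\sum_cq_ca_{ic}h_c\ln\frac{a_{jc}}{a_{ic}}\le\sum_cq_ca_{ic}\Big[h_c\ln\frac{h_c}{m}-h_c+m\Big].
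$$

Here we applied $\ln z\le z-1$ to $z=ma_{jc}/(h_ca_{ic})$ and used $\sum_cq_ca_{jc}=\sum_cq_ca_{ic}=1$. The bracket is convex in $h_c$. By the choice of $m$, it equals $C(x)$ at both $h_c=1$ and $h_c=e^x$. Summing over jumps gives $\dot I\le-\Gamma I+r_0C(x)$. With $I(0)=0$, Eq. (11) follows.

To see that the power is sharp, fix the profiles and weights and start in a single state $i$. Let $j$ be a neighbor whose rate $R_{ji}^{(c)}$ depends on $c$, with mean $\bar R$. At $t=1/\Gamma$, two or more visible jumps have probability $O(\Gamma^{-2})$. Integrating over the time of a single jump gives

$$
P_{jc}=\frac{q_c}{\Gamma}\big[\bar R+(1-e^{-1})(R_{ji}^{(c)}-\bar R)\big]+O(\Gamma^{-2}).
$$

Thus $p_j\sim\bar R/\Gamma$, and the conditional law of $c$ given $j$ tends to a limit different from $q$. Since $I\ge p_jD_{\rm KL}(P_{j\cdot}/p_j\,\Vert\,q)$, the peak information is at least a positive constant times $\Gamma^{-1}$.

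## Appendix D: Analytic witnesses

**Three-state paths.** The $2\times2$ matrix $DD^{\mathsf T}$ at $\delta^*$ has a nonzero off-diagonal entry. So $\lambda_1<\lambda_2$, and its eigenvectors have squared components $(p_1,p_2)$ and $(p_2,p_1)$, all positive. Its diagonal entries are $\lambda_1p_1+\lambda_2p_2$ and $\lambda_1p_2+\lambda_2p_1$.

Any other profile multiplies the two optimal conductances by $(\rho^{-1},\rho)$. Its operator has $\det H=\lambda_1\lambda_2$, and

$$
h\equiv\langle\phi|H|\phi\rangle=\lambda_1(p_1\rho^{-1}+p_2\rho),\qquad
\operatorname{tr}H-h=\lambda_2(p_2\rho^{-1}+p_1\rho).
$$

In two dimensions,

$$
\langle\phi|(H+s)^{-1}|\phi\rangle=\frac{\operatorname{tr}H-h+s}{s^2+s\operatorname{tr}H+\lambda_1\lambda_2}.
$$

The inequality in Eq. (17) becomes $s(h-\lambda_1)>\lambda_1(\operatorname{tr}H-h-\lambda_2)$, that is,

$$
s(\rho-1)(p_2\rho-p_1)>\lambda_2(\rho-1)(p_1\rho-p_2).
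$$

If $p_1=p_2$, this says $s>\lambda_2$. If $p_1>p_2$, the multiplier rule gives $\delta^*=(x,0)$, so $1<\rho\le e^x$. The inequality then requires $p_2\rho>p_1$. In that range $(p_1\rho-p_2)/(p_2\rho-p_1)$ decreases with $\rho$, so $\rho=e^x$ is best. This proves Eq. (18).

The diagonal entries of $DD^{\mathsf T}$ also equal $r_ee^{\delta_e^*}$. An optimum at $(x,0)$ requires $p_1\ge p_2$, which means $r_1e^x\le r_2$, and similarly for the other vertex. For $x>|\ln(r_1/r_2)|$ both edges are therefore lowered, and $p_1=p_2$. The diagonal entries are then equal, with product $r_1r_2e^x$. Their sum is $\lambda_1+\lambda_2=2\sqrt{r_1r_2}\,e^{x/2}$.

**Triangle.** With $\pi_i=1/3$,

$$
\operatorname{tr}H=6(w_1+w_2+w_3),\qquad\det H=27(w_1w_2+w_2w_3+w_3w_1).
$$

The two eigenvalues coincide only for equal conductances. A cyclic shift rotates the plane $\mathcal V$ by $120^\circ$. Mixing the three shifts of a profile equally therefore gives $\|A\|=\tfrac12\operatorname{tr}(H+s)^{-1}$.

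If $\delta^*$ is not uniform, then $\lambda_2>g$, and its shifts give $\|A\|<1/(g+s)$. If it is uniform, multiply its conductances by $(\rho,\rho^{-1},1)$ with $1<\rho\le e^{x/3}$. With $u=(1+\rho+\rho^{-1})/3>1$,

$$
\|A\|=\frac{gu+s}{s^2+2gus+g^2u}<\frac1{g+s}.
$$

In either case switching wins for every $s>0$.

**Stars.** On a tree, $H(\delta)^{-1}$ is a sum of positive semidefinite operators with coefficients $e^{-\delta_e}$, as noted in Ref. [6]. Its norm is therefore convex in $\delta$. On a star, symmetry then makes the uniform profile optimal.

For equal conductances $w$, the eigenvalues are $w/\varepsilon$, with multiplicity $E-1$, and $w/[\varepsilon(1-E\varepsilon)]$. Thus $g=w^0e^{x/E}/\varepsilon$, while equal mixing in Eq. (2) gives $w^0(1+K/E)/\varepsilon$.

Now use units with $g=1$ and let $x\to\infty$. In complementary profile $c$, the conductance of edge $c$ tends to zero and all others tend to infinity. Hence $(H^{(c)}+s)^{-1}\to Q_c/s$, where $Q_c$ projects on the centered indicator function of leaf $c$.

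Once normalized, these functions have pairwise inner products $-\varepsilon/(1-\varepsilon)$. Their Gram matrix has largest eigenvalue $1/(1-\varepsilon)$. With equal weights,

$$
\|A\|\to\frac1{sE(1-\varepsilon)}.
$$

Equation (13) gives the first line of Eq. (19).

Each $H_e$ is a rank-one perturbation of $H_0$, so it has at least $E-1$ eigenvalues not exceeding $\|H_0\|$. Every single-edge mixture therefore satisfies

$$
\|A\|\ge\frac{\operatorname{tr}A}{E}\ge\frac{E-1}{E\,(s+\|H_0\|)}.
$$

By Eq. (13), its gap is at most $\Gamma/E+\|H_0\|$. Since $\|H_0\|=e^{-x/E}/(1-E\varepsilon)\to0$, the second line of Eq. (19) follows.
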